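\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ob}{\operatorname{Ob}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Isotropic Surgery and Wall-Crossing for Hamiltonian Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Hamiltonian $S^1$-manifold with proper moment map. As the level
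passes an isolated fixed point with weights $(-1,\ldots,-1,a_1,\ldots,a_l)$, the
reduced space undergoes a flip along a projective space $\CP^k$. We prove that
these flips satisfy an $h$-principle if $l\ge 2k$ and at least $2k-1$ of the
$a_j$ exceed $1$. Such a fixed point can be inserted at a regular level, along
any map from $\CP^k$ with the right cohomological data, and it can always be
removed. Neither operation changes the part of $M$ below that level. If
$\sum(a_j-1)\le 2k-2$, a Gromov--Witten invariant obstructs both operations.
For $l\ge 2k$ the two cases are exhaustive if $k=1$, or if all $a_j\le 2$. The
proof rests on a surgery that contracts isotropic submanifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold with an action of $S^1=\R/2\pi\Z$,
with generating vector field $\xi_M$ and moment map $\Phi$, so that
$\iota(\xi_M)\omega=-d\Phi$. We call $M$ a \emph{Hamiltonian space} if $\Phi$ is
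proper as a map into $(-\infty,\eps)$, for some $0<\eps\le\infty$. Let
$M_t=\Phi^{-1}(t)/S^1$ be the reduced spaces and $\omega_t$ their symplectic
forms. If $0$ is a regular value, the $M_t$ for small $t$ are identified with
$M_0$, canonically up to isotopy. By the Duistermaat--Heckman theorem
\cite{DH82},
\begin{equation}\label{DH}
[\omega_t]=[\omega_0]+2\pi t\,e,
\end{equation}
where $e=[d\vartheta]/2\pi$ is the Euler class of $\Phi^{-1}(0)\to M_0$, and
$\vartheta$ is a connection.

Suppose on the other hand that $\Phi^{-1}(0)$ contains an isolated fixed point
$p$. We say that $p$ has \emph{type $(k;a)$} if its weights are
\[
(\underbrace{-1,\ldots,-1}_{k+1},\,a_1,\ldots,a_l),\qquad k\ge 1,\quad a_j>0 .
\]
The negative weights are necessarily $-1$ when the action is free just below
$p$. For small $t<0$, the space $M_t$ then contains a symplectic $\CP^k$, the
\emph{flipping locus}, with normal bundle $\bigoplus\cO(-a_j)$ and with lines of
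area $2\pi|t|$. It collapses at $t=0$, and for $t>0$ it is replaced by a weighted
projective space. This description goes back to Guillemin and Sternberg
\cite{GS89}.

The local model of this transition is algebraic. Together with Lerman's cutting
construction \cite{L95}, such models allow one to carry results of geometric
invariant theory over to arbitrary Hamiltonian manifolds. The outstanding
example is Meinrenken's theorem that quantization commutes with reduction
\cite{M98}. In this paper we ask whether the analogy also governs \emph{where}
the flips occur. On a fixed K\"ahler manifold there is no choice in the matter.
One can flip only along a complex subvariety whose volume tends to zero, and one
cannot continue the K\"ahler class past that point without modifying the manifold.

Call a Hamiltonian space $(M',\omega',\Phi')$ a \emph{continuation} of $M$ if it
comes with an equivariant symplectomorphism $\{\Phi'<0\}\cong\{\Phi<0\}$ that
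intertwines the moment maps. Let $h\in H^2(\CP^k,\Z)$ be the hyperplane class,
and put
\[
r=\#\{j\,|\,a_j>1\},\qquad \rho=\sum_{j}(a_j-1).
\]
Our main result says that for most weights, the existence of a flip is a purely
topological matter.

\begin{theorem}\label{flex}
Suppose that $l\ge 2k$ and $r\ge 2k-1$, and let $M$ be a Hamiltonian space of
dimension $2(k+l+1)$.
\begin{enumerate}
\item[(a)] Assume that $0$ is a regular value. Let $N\subset M_0$ be the set of
free orbits, and $f:\CP^k\to N$ a continuous map. Then $M$ has a continuation
whose only fixed point at level $0$ is of type $(k;a)$, with flipping locus
homotopic to $f$, if and only if
\begin{equation}\label{formal}
f^*[\omega_0]=0,\qquad f^*e=-h,\qquad
f^*c(TN)=(1+h)^{k+1}\prod_{j=1}^l(1-a_jh).
\end{equation}
\item[(b)] Assume that $p\in\Phi^{-1}(0)$ is a fixed point of type $(k;a)$. Then
$M$ has a continuation whose zero level is obtained from that of $M$ by replacing
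an arbitrarily small neighborhood of $p$ with a set of free orbits.
\end{enumerate}
\end{theorem}

Some condition on the weights is needed. The lines in the flipping locus have
virtual complex dimension $2k-2-\rho$, and they obstruct the theorem whenever
this number is non-negative.

\begin{theorem}\label{rigid}
Let $p\in\Phi^{-1}(0)$ be a fixed point of type $(k;a)$ with $\rho\le 2k-2$, and
suppose that the action is free on $\Phi^{-1}(0)-\{p\}$. Then $0$ is a singular
value for every continuation of $M$. Moreover, as one ranges over all
continuations satisfying these hypotheses, the lines in the flipping loci
represent only finitely many homology classes.
\end{theorem}

If $k=1$, or if all $a_j\le 2$, the condition $r\ge 2k-1$ is the negation of
$\rho\le 2k-2$. We therefore get a complete answer in these cases.

\begin{corollary}
Let $p\in\Phi^{-1}(0)$ be a fixed point of type $(k;a)$, with $l\ge 2k$, and
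suppose that the action is free on $\Phi^{-1}(0)-\{p\}$. Assume that $k=1$ or
that all $a_j\le2$. Then $M$ has a continuation for which $0$ is a regular value
if and only if $\rho\ge 2k-1$. In particular, in dimension at least $8$, such a
fixed point of Morse index $4$ is removable if and only if the action is not
semi-free near it.
\end{corollary}

Theorem \ref{flex}(a) produces flips in abundance. We will see that for the
diagonal action on $(\CP^1)^4$ they can be inserted at a dense set of levels in
an interval, or in infinitely many inequivalent ways at one level. Theorem
\ref{flex}(b) smooths singular reduced spaces without perturbing the symplectic
class. As a result, the quantization of such a space is the quantization of a
pre-quantized symplectic manifold (Corollary \ref{quant}).

Surgeries that exchange a symplectic submanifold for a Lagrangian one are well
known, the basic example being the conifold transition of Smith--Thomas--Yau
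\cite{STY02}. They require a Lagrangian sphere, whose existence is not a
topological question. Our surgery takes place along a subcritical isotropic
submanifold, so that Gromov's $h$-principle \cite{G86} applies. For $k=1$ the
singularities involved are cones over rational normal scrolls. Algebraic
smoothings of such cones are classical (compare Pinkham \cite{P74}), and they
are closely related to Biran's subcritical polarizations \cite{B01}. For $k\ge2$
we use no holomorphic deformation. We deform the symplectic form instead, by the
real part of a holomorphic $2$-form. The idea that holomorphic $2$-forms remove
holomorphic curves is familiar from hyperk\"ahler rotation, and from the work of
Lee--Parker \cite{LP07} on K\"ahler surfaces. The forms we obtain can also be
viewed as an affine version of Weinstein's fat bundles \cite{W80}.

The proof has three steps. We first show that on the total space of a
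sufficiently negative vector bundle, the degenerate K\"ahler form that contracts
the zero section becomes symplectic after a compactly supported exact
perturbation. We then prove that the zero section is the entire Liouville
skeleton of the perturbed form. This is the essential point, because it reduces
the embedding of the whole model to that of an isotropic submanifold. Finally,
we lift the model to the level sets of the moment map.

Two limitations should be stated. If $\rho\ge 2k-1$ but the hypotheses of Theorem
\ref{flex} fail, we do not know whether its conclusions hold. More seriously,
our continuations exist only over a short interval above the wall. They can be
compactified by cutting, but then the maximum is not isolated, and we have not
been able to close them up with isolated fixed points. Thus we do not settle the
compact form of our problem, Karshon's question whether a compact Hamiltonian
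$S^1$-manifold with isolated fixed points satisfies the hard Lefschetz theorem
(see \cite{C26}). In this respect the results fall short of their goal, and
their scope is narrower than that of \cite{M98}.

\section{Wall-Crossing}\label{wall}

We begin by writing the local model in coordinates that make sense on both sides
of the surgery. Let $V=\C^{k+1}\times\C^l$ carry its standard symplectic form and
the action with weights $(-1,\ldots,-1,a_1,\ldots,a_l)$. The moment map is
\[
\Phi_V(x,y)=Q(y)-\tfrac12|x|^2,\qquad Q(y)=\tfrac12\sum_j a_j|y_j|^2 .
\]
The action is free on $P=S^{2k+1}\times\C^l$. The quotient $W=P/S^1$ is the total
space of the Hermitian holomorphic bundle
\begin{equation}\label{bundle}
E=\cO(-a_1)\oplus\cdots\oplus\cO(-a_l)\longrightarrow B=\CP^k .
\end{equation}
We identify $B$ with the zero section, and omit pull-backs under the projections
$P\to W\to B$ from the notation. The function $\varphi=\frac12|y|^2$ is defined on
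$V$, $P$ and $W$, and it satisfies $\varphi\le Q$.

Let $\alpha=\Im\sum\bar u_i\,du_i$ be the standard contact form on $S^{2k+1}$.
Then $d\alpha=\omega_B$ is the Fubini--Study form, with $[\omega_B]=2\pi h$. The
form $\vartheta=-\alpha$ is a connection on $P\to W$, so this bundle has Euler
class $-h$. The $1$-form
\begin{equation}\label{lambdaE}
\lambda_E=Q\,\alpha+\tfrac12\Im\sum_j\bar y_j\,dy_j
=\tfrac12\Im\sum_j\bar y_j\,(dy_j+i a_j\,\alpha\,y_j)
\end{equation}
descends to $W$. Put $\omega_E=d\lambda_E$.

For any closed $2$-form $\beta$ on $W$, the form
\begin{equation}\label{lift}
\tilde\beta=\beta+d(t\vartheta)=(\beta-t\,\omega_B)+dt\wedge\vartheta
\end{equation}
on $P\times\R$ is closed and invariant, and has moment map $t$. It is
non-degenerate at a point if and only if $\beta-t\,\omega_B$ is non-degenerate at
the corresponding point of $W$. The map
\begin{equation}\label{Psi}
\Psi(u,y,t)=\big(\sqrt{2(Q(y)-t)}\;u,\;y\big)
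\end{equation}
is an equivariant diffeomorphism from $\{t<Q\}\subset P\times\R$ onto
$\{x\ne0\}\subset V$, with $\Psi^*\Phi_V=t$. It pulls the standard primitive
$\frac12\Im(\sum\bar x_i\,dx_i+\sum\bar y_j\,dy_j)$ back to
$\lambda_E+t\vartheta$. Hence it pulls the symplectic form back to
$\tilde\omega_E$.

The image of $\Psi$ contains $\{\Phi_V<0\}$. For $t<0$ the reduced space $V_t$ is
therefore
\begin{equation}\label{Vt}
(W,\;\omega_E-t\,\omega_B),
\end{equation}
and the flipping locus is $B$. The fixed point appears because $\omega_E$
degenerates along $B$.

We will use the following version of Moser's argument.

\begin{lemma}\label{moser}
Let $(U,\Omega)$ be a Hamiltonian $S^1$-manifold with moment map $\Phi$. Let
$\gamma$ be an invariant $1$-form with $\gamma(\xi_U)=0$, such that $\Phi$ has
compact fibers on the support of $\gamma$. Suppose that
$\Omega_c=\Omega+c\,d\gamma$ is symplectic for $0\le c\le1$. Then there is an
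equivariant isotopy $\psi_c$, preserving $\Phi$, with $\psi_c^*\Omega_c=\Omega$.
\end{lemma}

\begin{proof}
Since $\iota(\xi_U)d\gamma=0$, all $\Omega_c$ have moment map $\Phi$. Define
invariant vector fields $v_c$ by $\iota(v_c)\Omega_c=-\gamma$. Then
$d\Phi(v_c)=\Omega_c(v_c,\xi_U)=0$. So $v_c$ is tangent to the level sets, and has
compact support in each of them. Its flow is the required isotopy.
\end{proof}

\section{Negative Vector Bundles}\label{negative}

In this section we remove the degeneracy of $\omega_E$. The argument applies to
any compact K\"ahler manifold $(B,\omega_B)$ and Hermitian holomorphic vector
bundle $E\to B$. Let $W$ be the total space, $g$ the real part of the fiber
metric, and $\varphi(y)=\frac12|y|^2$. Using the Chern connection, we write
tangent vectors at $y\in E_b$ as pairs $v=(X,\eta)\in T_bB\oplus E_b$. Put
$|X|^2=\omega_B(X,iX)$, and define
\[
\lambda_E(v)=\tfrac12\,g(iy,\eta),\qquad \omega_E=d\lambda_E .
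\]
Then
\begin{equation}\label{omegaE}
\omega_E(v,v')=g(i\eta,\eta')+q_y(X,X'),
\end{equation}
where $q_y$ is the curvature term, which is quadratic in $y$. We assume that
\begin{equation}\label{neg}
q_y(X,iX)\ge\tfrac12|y|^2|X|^2 .
\end{equation}
Up to rescaling $\omega_B$, this says that $E$ is negative in the sense of
Griffiths. For the bundle \eqref{bundle}, the form $\lambda_E$ agrees with
\eqref{lambdaE}, and $q_y=Q(y)\,\omega_B$. So \eqref{neg} holds in that case.

Call a smooth $(1,0)$-form $\sigma$ on $B$ with values in $E^*$ \emph{admissible}
if, for all tangent vectors $X\neq0$,
\begin{equation}\label{adm}
\sigma(X)\neq 0,\qquad
|(\bar\partial\sigma)(X,iX)|\le\tfrac12\,|X|\,|\sigma(X)| .
\end{equation}
For instance, any holomorphic embedding of vector bundles $TB\to E^*$ is
admissible.

\begin{lemma}\label{exist}
If $l\ge2k$ and $r\ge 2k-1$, the bundle \eqref{bundle} has an admissible form.
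\end{lemma}

\begin{proof}
The bundle $T^*B\otimes\cO(2)$ is generated by its sections
$x_i\,dx_j-x_j\,dx_i$. Hence $T^*B\otimes\cO(a)$ is globally generated for all
$a\ge2$. The zero sets of its sections form a base point free linear system on
the variety of complex lines in $TB$, which has dimension $2k-1$. For each $j$
with $a_j>1$, choose a general holomorphic section $\sigma_j$ of
$T^*B\otimes\cO(a_j)$, and put $\sigma_j=0$ for the other $j$. If $r\ge2k$, the
$\sigma_j$ do not vanish simultaneously on any tangent line. Then
$\sigma=(\sigma_1,\ldots,\sigma_l)$ is holomorphic and injective.

If $r=2k-1$, they vanish simultaneously on finitely many tangent lines, lying
over a finite set $F\subset B$. Since $l>r$, there is an index $j_0$ with
$a_{j_0}=1$. Choose a smooth $(1,0)$-form $\nu$ with values in $\cO(1)$, which is
holomorphic near $F$ and non-zero on each of these lines. Redefine
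$\sigma_{j_0}=\delta\nu$, with $\delta>0$. Then $\sigma$ is injective, and
$\bar\partial\sigma=\delta\,\bar\partial\nu$ is supported in a compact set
disjoint from $F$. On this set $|\sigma(X)|\ge c_0|X|$, with $c_0>0$ independent
of $\delta$. Hence \eqref{adm} holds for small $\delta$.
\end{proof}

\begin{proposition}\label{model}
Suppose that $E$ satisfies \eqref{neg} and has an admissible form. Then there is a
$1$-form $\gamma$ on $W$, supported in $\{\varphi\le2\}$ and vanishing at the
points of $B$, with the following properties.
\begin{enumerate}
\item[(a)] The form $\omega_E+c\,d\gamma-t\,\omega_B$ is symplectic for all
$0\le c\le1$ and $t\le0$ with $(c,t)\neq(0,0)$.
\item[(b)] The Liouville vector field $Z$, defined by
$\iota(Z)(\omega_E+d\gamma)=\lambda_E+\gamma$, vanishes on $B$ and satisfies
$d\varphi(Z)>0$ on $W-B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be admissible, and let $\langle\cdot,\cdot\rangle$ be the complex
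bilinear pairing of $E$ with $E^*$. Define $\tau:TB\to E$ by
\[
g(i\eta,\tau X)=\Re\langle\eta,\sigma(X)\rangle .
\]
Then $\tau(iX)=-i\,\tau X$ and $|\tau X|=|\sigma(X)|$. Consider the $1$-form
\[
\gamma_0(v)=\Re\langle y,\sigma(X)\rangle=g(iy,\tau X).
\]
With $D$ the exterior covariant derivative, its differential is
\begin{equation}\label{dgamma}
d\gamma_0(v,v')=g(i\eta,\tau X')-g(i\eta',\tau X)
+\Re\langle y,(D\sigma)(X,X')\rangle .
\end{equation}
For $s\ge0$ and $t\le0$, put
\[
\omega_{s,t}=\omega_E+s\,d\gamma_0-t\,\omega_B,\qquad
J_s(X,\eta)=(iX,\;i\eta+2is\,\tau X).
\]
Since $\tau$ is anti-linear, $J_s$ is an almost complex structure.

We claim that $\omega_{s,t}$ tames $J_s$. Take $v'=J_sv$ in \eqref{omegaE} and
\eqref{dgamma}. Forms of type $(2,0)$ vanish on the pair $(X,iX)$, so
\begin{align*}
\omega_E(v,J_sv)&=|\eta|^2+2s\,g(\eta,\tau X)+q_y(X,iX),\\
d\gamma_0(v,J_sv)&=-g(\eta,\tau X)+g(\eta+2s\,\tau X,\tau X)
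+\Re\langle y,(\bar\partial\sigma)(X,iX)\rangle\\
&=2s\,|\tau X|^2+\Re\langle y,(\bar\partial\sigma)(X,iX)\rangle .
\end{align*}
By \eqref{adm},
\[
s\,|\langle y,(\bar\partial\sigma)(X,iX)\rangle|
\le\tfrac14|y|^2|X|^2+\tfrac14s^2|\tau X|^2 .
\]
Together with \eqref{neg}, this gives
\begin{equation}\label{tame}
\omega_{s,t}(v,J_sv)\ \ge\ |\eta+s\,\tau X|^2+\tfrac34s^2|\tau X|^2
+\big(\tfrac14|y|^2-t\big)|X|^2 .
\end{equation}
Since $\tau$ is injective, the right hand side is positive for $v\neq0$, unless
$s$, $t$ and $y$ all vanish. This proves the claim, apart from that case.

Next, the primitive $\lambda_s=\lambda_E+s\gamma_0$ of $\omega_{s,0}$ is given by
$\lambda_s(v)=\frac12g(iy,\eta+2s\,\tau X)$. Therefore
\[
\lambda_s(J_sv)=\tfrac12\,g\big(iy,\;i\eta+2is\,\tau X+2s\,\tau(iX)\big)
=\tfrac12\,g(y,\eta)=\tfrac12\,d\varphi(v).
\]
Let $Z_s$ be the Liouville field of $\lambda_s$. At a point with $y\ne0$ we have
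$\lambda_s\neq0$, hence $Z_s\neq0$, and
\begin{equation}\label{lyap}
d\varphi(Z_s)=2\,\lambda_s(J_sZ_s)=2\,\omega_{s,0}(Z_s,J_sZ_s)>0 .
\end{equation}

It remains to cut off. Let $\chi$ be a smooth function equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$\gamma=s\,\chi(\varphi)\,\gamma_0$ with $s>0$. On $\{\varphi\le1\}$ and on
$\{\varphi\ge2\}$, the assertions follow from \eqref{tame} and \eqref{lyap}. On
the compact set $\{1\le\varphi\le2\}$, the form $\omega_E$ tames $J_0$, and
$d\varphi(Z_0)>0$. For small $s$ it follows that $\omega_E+c\,d\gamma$ tames $J_0$
there for all $0\le c\le 1$, and that $d\varphi(Z)>0$. Adding the semi-positive
form $-t\,\omega_B$ preserves the taming condition.
\end{proof}

The model can be made arbitrarily small. For $\kappa>0$ let $m_\kappa:W\to W$ be
multiplication by $\sqrt\kappa$, and define $\gamma_\kappa$ by
$m_\kappa^*\gamma_\kappa=\kappa\gamma$. It is supported in
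$\{\varphi\le2\kappa\}$, and
\begin{equation}\label{scale}
m_\kappa^*(\omega_E+c\,d\gamma_\kappa-t\,\omega_B)
=\kappa\,\big(\omega_E+c\,d\gamma-\tfrac t\kappa\,\omega_B\big).
\end{equation}
Hence Proposition \ref{model}(a) holds for $\gamma_\kappa$ as well.

\begin{remark}\label{remmodel}
\begin{enumerate}
\item The zero section is isotropic for $\omega_E+d\gamma$, because
$\lambda_E+\gamma$ vanishes along it.
\item By Proposition \ref{model}(a), the form $\omega_E+d\gamma$ is deformation
equivalent to the K\"ahler form $\omega_E+\omega_B$. The complex vector bundle
underlying the symplectic vector bundle $TW|_B$ is therefore $TB\oplus E$.
\item The sphere bundle of $E$, with the contact form $\lambda_E$, is the link of
the singularity obtained by contracting $B$. Proposition \ref{model} gives a
Liouville filling of this link whose skeleton is an isotropic copy of $B$. For
the bundle \eqref{bundle} with $k\ge2$, such a filling cannot be found by
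deforming $E$ to a holomorphic affine bundle, since $H^1(B,E)=0$.
\end{enumerate}
\end{remark}

\section{Isotropic Surgery}\label{surgery}

\subsection{Embedding the model}
We need two standard results on isotropic submanifolds. Let $(N,\omega_N)$ be a
symplectic manifold, not necessarily compact, and let $B$ be a compact manifold
with $\dim B<\frac12\dim N$.

The first is Gromov's $h$-principle (\cite[Section 3.4.2]{G86}, see also
\cite{EM02}). Suppose that $f:B\to N$ satisfies $f^*[\omega_N]=0$, and that there
is an injective bundle map $TB\to f^*TN$ with isotropic image. Then $f$ is
homotopic to an isotropic embedding.

The second is Weinstein's neighborhood theorem \cite{W81}. Two isotropic
embeddings of $B$ whose symplectic normal bundles $TB^\omega/TB$ are isomorphic
have symplectomorphic neighborhoods, by a map compatible with the embeddings.

\begin{theorem}\label{embed}
Let $E\to B$ be as in Proposition \ref{model}, with $\dim_\C B=k\ge 1$ and
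$\operatorname{rank}E=l\ge2k$. Let $f:B\to N$ be a map with $f^*[\omega_N]=0$ and
$f^*TN\cong TB\oplus E$ as complex vector bundles. Then for all sufficiently small
$\kappa$ there is a symplectic embedding
\[
\big(\{\varphi\le3\kappa\},\ \omega_E+d\gamma_\kappa\big)\hookrightarrow
(N,\omega_N)
\]
whose restriction to $B$ is homotopic to $f$.
\end{theorem}

\begin{proof}
Equip $W$ with the form $\omega_E+d\gamma$. By Remark \ref{remmodel}, $f^*TN$ is
isomorphic to $TW|_B$ as a symplectic vector bundle, and $TB\subset TW|_B$ is
isotropic. Since $2k<k+l$, the $h$-principle gives an isotropic embedding $f_1$
homotopic to $f$.

The symplectic normal bundles of $f_1$ and of $B\subset W$ both become isomorphic
to $f^*TN$ after adding $TB\otimes_\R\C$. So they are stably isomorphic. Their
complex rank is $l-k\ge k$, and $B$ has real dimension $2k$, so they are
isomorphic. Hence $f_1$ extends to a symplectic embedding $\psi:U\to N$ of a
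neighborhood $U$ of $B$ in $W$.

Let $\phi^T$ be the flow of the Liouville field $Z$. By Proposition
\ref{model}(b), it is defined on $\{\varphi\le3\}$ for all negative times, and
it fixes $B$. For every $\delta>0$, the function $d\varphi(Z)$ has a positive
lower bound on $\{\delta\le\varphi\le3\}$. Therefore $\phi^{-T}$ maps
$\{\varphi\le3\}$ into $U$ for all large $T$. It multiplies the symplectic form
by $\kappa=e^{-T}$. By \eqref{scale}, the map
$\psi\circ\phi^{-T}\circ m_\kappa^{-1}$ is the desired embedding.
\end{proof}

\begin{remark}
On the shell $\{2\kappa<\varphi<3\kappa\}$ the form is $\omega_E$, and scalar
multiplication is a Hamiltonian circle action with moment map $\varphi$. We may
therefore cut $N$ along a level set of $\varphi$ in this shell, as in
\cite{L95,M98}. The outer piece is a symplectic blow-up of $N$ along the
\emph{isotropic} submanifold $B$, with exceptional divisor the K\"ahler manifold
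$P(E)$. The inner piece is $P(E\oplus\C)$, with a symplectic form for which $B$
is isotropic.
\end{remark}

\subsection{Inserting and removing fixed points}
We return to the notation of Section \ref{wall}, and assume that $l\ge2k$ and
$r\ge2k-1$. By Lemma \ref{exist}, Proposition \ref{model} applies. For
$0<\eps<2\kappa$ define
\begin{align*}
U_{\rm sing}&=\{\varphi<3\kappa,\ |\Phi_V|<\eps\}\subset V,\\
U_{\rm reg}&=\{\varphi<3\kappa,\ |t|<\eps\}\subset P\times\R .
\end{align*}
We give $U_{\rm sing}$ the standard symplectic form, and $U_{\rm reg}$ the form
$\tilde\omega_E+d\gamma_\kappa$. The latter is non-degenerate on the compact set
$\{\varphi\le3\kappa,\ t=0\}$, by \eqref{lift} and Proposition \ref{model}(a).
So it is symplectic on $U_{\rm reg}$ if $\eps$ is small, which we assume. The
action on $U_{\rm reg}$ is free, while $U_{\rm sing}$ has a single fixed point, of
type $(k;a)$.

\begin{lemma}\label{exchange}
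Suppose that a Hamiltonian space $M$ contains one of $U_{\rm sing}$,
$U_{\rm reg}$ as an invariant open subset, compatibly with the symplectic forms
and moment maps. Then $M$ has a continuation $M'$ such that
$(\Phi')^{-1}(-\eps,\eps)$ is obtained from $\Phi^{-1}(-\eps,\eps)$ by replacing
this subset with the other one. For $-\eps<t<0$, the identification $M_t\cong M'_t$
is isotopic to the one given by $\Psi$.
\end{lemma}

\begin{proof}
On $\{\varphi>2\kappa\}$ we have $\gamma_\kappa=0$ and $t<\eps<Q$. Hence $\Psi$ is
an isomorphism of Hamiltonian $S^1$-manifolds between the subsets
$\{\varphi>2\kappa\}$ of $U_{\rm reg}$ and of $U_{\rm sing}$. In both spaces, the
moment map is proper on the subset $\{\varphi\le2\kappa\}$, as a map to
$(-\eps,\eps)$. Remove this subset from $\Phi^{-1}(-\eps,\eps)$, and glue in the
other space by means of $\Psi$. We obtain a Hamiltonian $S^1$-manifold $Y$ with
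a proper moment map $\Phi':Y\to(-\eps,\eps)$.

The map $\Psi$ also identifies the parts of $U_{\rm reg}$ and $U_{\rm sing}$ that
lie below level $0$, as $S^1$-manifolds. Thus $(\Phi')^{-1}(-\eps,0)$ and
$\Phi^{-1}(-\eps,0)$ are the same manifold, with the same moment map, and their
symplectic forms differ by $\pm d\gamma_\kappa$. Over the support of
$\gamma_\kappa$, the straight line between these forms consists of the forms
$\tilde\omega_E+c\,d\gamma_\kappa$ with $0\le c\le1$. These are symplectic for
$t<0$, by \eqref{lift} and Proposition \ref{model}(a). Lemma \ref{moser} gives an
isomorphism $\Phi^{-1}(-\eps,0)\cong(\Phi')^{-1}(-\eps,0)$, isotopic to the
identity. Gluing $\{\Phi<0\}$ to $Y$ by this isomorphism gives $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
(b) By the equivariant Darboux theorem, any neighborhood of $p$ contains a copy
of $U_{\rm sing}$, if $\kappa$ and $\eps$ are small. Apply Lemma \ref{exchange}.

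(a) The conditions \eqref{formal} are necessary. Indeed, by \eqref{Vt} the classes
$[\omega_t]$ and $e$ restrict to $-2\pi t\,h$ and $-h$ on the flipping locus, and
the tangent bundle restricts to $TB\oplus E$. Now use \eqref{DH}.

Conversely, assume \eqref{formal}. A complex vector bundle of rank at least $k$
over $\CP^k$ is determined by its rank and Chern classes. Hence
$f^*TN\cong TB\oplus E$, and Theorem \ref{embed} gives a symplectic embedding of
$(\{\varphi\le3\kappa\},\omega_E+d\gamma_\kappa)$ into $N$. Over this set, the
circle bundles $\Phi^{-1}(0)$ and $P$ both have Euler class $-h$, so we may
identify them. Extend the connection $\vartheta$ of $P$ to a connection on all of
$\Phi^{-1}(0)$.

By the equivariant coisotropic embedding theorem, $\Phi^{-1}(-\eps,\eps)$ is
isomorphic for small $\eps$ to $\Phi^{-1}(0)\times(-\eps,\eps)$, with the form
$\omega_0+d(t\vartheta)$. Comparing with \eqref{lift}, we see that $M$ contains
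$U_{\rm reg}$. Lemma \ref{exchange} now gives the continuation. Its flipping locus
is isotopic to the embedded copy of $B$, and so it is homotopic to $f$.
\end{proof}

\noindent{\bf Example:}\\
Let $M=(\CP^1)^4$ with the diagonal action. Choose the symplectic form so that the
moment map of the $i$th factor has image $[0,b_i]$, and let $\Phi$ be the sum of
these moment maps. Suppose that the interval
\[
I=\big(\max(b_1,b_2,b_3),\ \min(b_4,\,b_1+b_2,\,b_1+b_3,\,b_2+b_3)\big)
\]
is non-empty. For $t\in I$, the reduced space is the blow-up of $\CP^3$ at three
points. In terms of the hyperplane class $H$ and the exceptional classes $E_i$,
\[
[\omega_t]=2\pi\Big(tH-\sum_i(t-b_i)E_i\Big),\qquad e=H-\sum_i E_i,\qquad
c_1=4H-2\sum_iE_i .
\]
Given integers $m_i$ with $m_1+m_2+m_3=1$, let $A$ be the homology class with
$H(A)=0$ and $E_i(A)=m_i$. It is spherical, since $M_t$ is simply connected, and
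\[
e(A)=-1,\qquad c_1(A)=-2,\qquad [\omega_t](A)=2\pi\Big(\sum_i m_ib_i-t\Big).
\]
Whenever $t=\sum m_ib_i$ lies in $I$, Theorem \ref{flex} inserts a fixed point at
this level. We may take its weights to be either $(-1,-1,2,2)$ or $(-1,-1,1,3)$.
If $(b_2-b_1)/(b_3-b_1)$ is irrational, these levels are dense in $I$.

Now take $b=(4,5,6,10)$. All the triples $m=(n-1,\,1-2n,\,n+1)$, $n\in\Z$, give
the level $7$. An isomorphism between two of the resulting continuations induces
a diffeomorphism of $M_t$, for $6<t<7$, which carries one class $A$ to the other.
This diffeomorphism preserves the cubic form on $H^2(M_t,\Z)$. That form is the
Fermat cubic in the basis $H,E_1,E_2,E_3$, and so has finitely many
automorphisms. We thus obtain infinitely many non-isomorphic continuations, all
with the same critical levels and the same weights.

\section{Rigid Fixed Points}\label{rigidity}

To prove Theorem \ref{rigid}, we use genus zero Gromov--Witten invariants of
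compact symplectic manifolds \cite{FO99,LT98}, through the following standard
properties.
\begin{itemize}
\item They are invariant under deformation of the symplectic form.
\item If an invariant in a class $A$ is non-zero, then $A$ is represented by a
$J$-holomorphic stable map for every tame $J$.
\item Suppose that the moduli space of stable maps is a compact manifold, whose
tangent spaces are the kernels of the linearized equation. Then the virtual class
is Poincar\'e dual to the Euler class of the bundle of cokernels.
\end{itemize}

\begin{proposition}\label{GW}
Under the hypotheses of Theorem \ref{rigid}, let $t<0$ be small, let $A\in H_2(M_t)$
be the class of a line in the flipping locus, and put $n=2k-2-\rho$. Then the
Gromov--Witten invariant of $M_t$ in the class $A$, with $n$ insertions of $e^2$,
is non-zero.
\end{proposition}

\begin{proof}
Identify a neighborhood of $p$ with a neighborhood of $0\in V$. Away from $p$,
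choose an invariant vector field near $\Phi^{-1}(0)$ along which $\Phi$ has
derivative $1$, and which agrees with $\Psi_*\partial_t$ on the part
$\{x\neq0\}$ of a smaller neighborhood of $p$. Its flow, together with $\Psi$,
identifies the $M_t$ for small $t<0$ with one compact manifold $N$. The forms
$\omega_t$ extend smoothly to $t=0$. They equal $\omega_E-t\,\omega_B$ on a fixed
neighborhood of $B$, and $\omega_0$ is symplectic on $N-B$.

Choose an almost complex structure $J$ on $N$ that agrees with the complex
structure of $W$ near $B$, and is tamed by $\omega_0$ on $N-B$. Then $J$ is tamed
by $\omega_t$ for small $t<0$. The form $\omega_0$ is non-negative on all
$J$-complex lines, and $[\omega_0](A)=0$. Hence every $J$-holomorphic stable map
of class $A$ has image in $B$. It has degree one in $B$, since $e(A)=-1$ and
$e|_B=-h$.

The moduli space of unmarked genus zero stable maps is therefore the Grassmannian
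$\Gr=\Gr(2,k+1)$ of lines $\ell\subset B$. Since $H^0(\ell,E)=0$ and
$H^1(\ell,TB)=0$, its tangent spaces are the kernels of the linearized equation,
and the cokernels are $H^1(\ell,E)$. Let $S\to\Gr$ be the tautological bundle. By
Serre duality, the cokernels form the bundle
\[
\Ob=\bigoplus_{a_j>1}\det S\otimes\operatorname{Sym}^{a_j-2}S,
\]
of rank $\rho$. Let $z_1,z_2$ be the Chern roots of $S^*$, so that $s_1=z_1+z_2$
and $s_{11}=z_1z_2$ are Schubert classes. Each insertion of $e^2|_B=h^2$
contributes a factor $s_1$. (If $k=1$, then $n=0$ and there are no insertions.)
The invariant is thus
\begin{equation}\label{schubert}
(-1)^\rho\int_{\Gr}s_1^{\,n}\,\prod_{j=1}^l\ \prod_{i=1}^{a_j-1}
\big(iz_1+(a_j-i)z_2\big).
\end{equation}
Pair the factors $i$ and $a_j-i$, using
\[
\big(iz_1+(a-i)z_2\big)\big((a-i)z_1+iz_2\big)=i(a-i)\,s_1^2+(a-2i)^2s_{11}.
\]
A factor left unpaired equals $\frac12a_j\,s_1$. The integrand is therefore a
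polynomial in $s_1$ and $s_{11}$ with non-negative coefficients, in which
$s_1^{2k-2}$ has a positive coefficient. Products of Schubert classes have
non-negative integrals, and $\int_{\Gr}s_1^{2k-2}>0$. Hence \eqref{schubert} is
non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $M'$ is a continuation for which $0$ is a regular value. The action
on $(\Phi')^{-1}(0)$ is free. Otherwise the fixed manifold of a non-trivial finite
subgroup would meet this level, and $\Phi'$ would be a submersion on it there. It
would then meet the levels just below $0$, where the action is free.

So $M'_0$ is a symplectic manifold, deformation equivalent to $M'_t=M_t$ for small
$t<0$. By Proposition \ref{GW}, the class $A$ has positive area in $M'_0$. But its
area in $M_t$ is $2\pi|t|$, which tends to zero. This is a contradiction.

For the second assertion, fix $t<0$ such that the action on $\Phi^{-1}([t,0))$ is
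free. By Proposition \ref{GW} and \eqref{DH}, each of the classes in question has a
non-zero Gromov--Witten invariant in $M_t$, and has area $2\pi|t|$. By Gromov
compactness there are only finitely many such classes.
\end{proof}

\section{Quantization}

Let $M$ be compact, and let $L\to M$ be an equivariant pre-quantum line bundle, so
that $[\omega]=2\pi c_1(L)$. Let $\RR(M,L)^{S^1}$ be the multiplicity of the
trivial representation in the index of the $\operatorname{Spin}^c$-Dirac operator.
For a regular value $t$, put $L_t=(L|_{\Phi^{-1}(t)})/S^1$. Then
\begin{equation}\label{chern}
2\pi\,c_1(L_t)=[\omega_t]-2\pi t\,e .
\end{equation}
If $0$ is a regular value, $\RR(M,L)^{S^1}=\RR(M_0,L_0)$ by \cite{M98}.
Meinrenken and Sjamaar \cite{MS99} proved that in general
\begin{equation}\label{shift}
\RR(M,L)^{S^1}=\RR(M_t,L_t)
\end{equation}
for every regular value $t\in\Phi(M)$ sufficiently close to $0$. By \eqref{chern},
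the bundle $L_t$ is usually not a pre-quantum bundle for $\omega_t$. For the fixed
points of Theorem \ref{flex}, this defect can be repaired.

\begin{corollary}\label{quant}
Suppose that the action on $\Phi^{-1}(0)$ is free apart from finitely many
isolated fixed points, each of a type $(k;a)$ with $l\ge2k$ and $r\ge2k-1$. Then
there is a compact symplectic manifold $X$, with a pre-quantum line bundle $L_X$,
such that $X$ agrees with $M_0$ outside arbitrarily small neighborhoods of the
singular points, and
\[
\RR(M,L)^{S^1}=\RR(X,L_X).
\]
\end{corollary}

\begin{proof}
We may assume that there is at least one fixed point at level $0$, so that
$\Phi(M)$ contains all small $t<0$. Remove the fixed points by Theorem
\ref{flex}(b), and let $X=M'_0$ be the reduced space of the resulting
continuation. For small $t<0$, the manifold $X$ is deformation equivalent to
$M'_t=M_t$. By \eqref{DH} and \eqref{chern}, its symplectic class is
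$[\omega_t]-2\pi t\,e=2\pi c_1(L_t)$. So $L_X=L_t$ is a pre-quantum line bundle for
$X$. The Todd class is invariant under symplectic deformation, hence
$\RR(X,L_X)=\RR(M_t,L_t)$. Now apply \eqref{shift}.
\end{proof}

\end{document}
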